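# Decay rates and correlation lengths of interacting fluctuations near a stationary bifurcation to normal and oblique rolls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the time-correlation function $C({\bf k},\tau)$ of the structure factor for the noisy anisotropic Swift-Hohenberg model of electroconvection. Our error bounds are rigorous, independent of the sample size, and uniform through the Lifshitz point between normal and oblique rolls. Up to the edge of the critical region $C$ is exponential with the self-consistent decay rate, apart from errors of second order in the Ginzburg number. The minimum decay rate and the correlation lengths are finite at the deterministic bifurcation, without any first-order transition. For noise strength $F$ the width of the critical region is of order $F$ away from the Lifshitz point and $F^{4/5}$ at it, rather than $F^{2/3}$.

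---

A ferromagnet orders at a lower temperature than mean-field theory predicts. At the mean-field temperature its correlation length and relaxation time are still finite, because each fluctuating mode is damped by all the others. A similar effect is expected when a spatially extended system is driven toward a bifurcation in the presence of noise [1,2]. Here we determine this effect, with controlled errors, for a model of electroconvection (EC) in a planar nematic liquid crystal.

EC sets in when an alternating voltage of frequency $f$ and amplitude $V_0$ exceeds a threshold $V_c$. Qiu and Ahlers [3] measured the decay rate $\sigma({\bf k})$ of structure-factor fluctuations in the nematic N4 as a function of ${\bf k}=(p,q)$ and $\epsilon=V_0^2/V_c^2-1$. Linear theory (LT) gives a minimum rate $\sigma_0\sim|\epsilon|^\lambda$ and correlation lengths $\xi_{p,q}\sim|\epsilon|^{-\nu}$, with $\lambda=1$ and $\nu=1/2$. For normal rolls they found $\lambda=0.92\pm0.06$ and $\nu=0.40\pm0.03$. For oblique rolls $\sigma_0$ and $\xi_{p,q}$ left LT near $|\epsilon|=0.02$ and tended to finite values, although the critical region was estimated to be only $F^{2/3}\simeq6\times10^{-4}$ wide. They noted that this would be consistent with a first-order transition. Deviations from LT had been seen before in other nematics, with no detailed theory to compare them with [4].

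The usual treatment of interacting fluctuations is the self-consistent (Hartree) approximation [1,2], which comes without an error bound. The closest rigorous results concern $\phi^4$ models. For ferromagnetic couplings, correlation inequalities give static error bounds [5] and a spectral gap [6], but the Swift-Hohenberg coupling is not ferromagnetic. Methods that avoid such inequalities prove exponential decay at weak coupling [7]. Isolated relaxation rates are known for weakly coupled lattice models with a fixed correlation length [8]. The experiment calls for the value of the rate, in a limit where the correlation length diverges and the potential need not be convex. That is what we obtain.

We use the anisotropic Swift-Hohenberg equation of Pesch and Kramer [9], with space-time white noise $\eta$:

$$\partial_t\psi=(\epsilon-\omega)\psi-\psi^3+\sqrt{2F}\,\eta,\tag{1}$$

$$\omega({\bf k})=(p^2+aq^2-1)^2+(q^2-b_+)^2+2b_-q^2,\qquad b_\pm=\max(\pm b,0).\tag{2}$$

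From here on $\epsilon=0$ is the deterministic threshold. The rolls are oblique for $b>0$ and normal for $b<0$, with $q_0^2=b_+$ and $p_0^2=1-ab_+$. The Lifshitz point is $b=0$. Cuts of Eq. (2) through a minimum give the three fitting functions of Ref. [3].

We work on a periodic square of side $L$ with any sufficiently small grid spacing $h$, so that $p^2$ and $q^2$ stand for negative second differences. The pair $(a,b)$ ranges over a fixed bounded set with $ab_+\le1/2$. Constants implied by $O$, $\lesssim$ and $\asymp$ depend only on this set, and not on $F$, $\epsilon$, $L$ or $h$. We write $\int=h^2\sum_{\bf x}$, $\int_{\bf k}=L^{-2}\sum_{\bf k}$, $(u,v)=\int\bar uv$, $e_{\bf k}=e^{i{\bf k\cdot x}}/L$ and $\psi_{\bf k}=(e_{\bf k},\psi)$.

The stationary average $\langle\cdot\rangle$ has weight $e^{-H/F}$, with $H=\frac12(\psi,(\omega-\epsilon)\psi)+\frac14\int\psi^4$. Let

$$S({\bf k})=\langle|\psi_{\bf k}|^2\rangle,\qquad P=\int_{\bf k}S,\qquad \rho({\bf k},\tau)=\langle\bar\psi_{\bf k}(0)\psi_{\bf k}(\tau)\rangle/S({\bf k}).$$

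We put $C=\rho^2$, and show below that for large $L$ this is the measured autocorrelation of $|\psi_{\bf k}|^2$. Its initial decay rate is $\sigma({\bf k})$, and $\sigma_0=\min\sigma$. The slowest relaxation rate of any observable is called the gap.

The Hartree rate $r$ and the Ginzburg number $G$ are defined by

$$r=-\epsilon+3FI_1(r),\qquad G=3FI_2(r),\qquad I_n(r)=\int_{\bf k}(\omega+r)^{-n}.\tag{3}$$

We take $0<r\le1$, and $L$ larger than a fixed multiple of $r^{-1/2}$. Then

$$G\asymp \frac{F}{r\,(|b|+\sqrt r)^{1/2}}.\tag{4}$$

As $\epsilon$ increases, $r$ falls and $G$ grows. For small $F$, let $\epsilon_G$ and $r_G$ be the values at which $G$ reaches a sufficiently small constant $G_0$. Our results are the following.

**(A)** *If $\epsilon<0$ or $\epsilon\le\epsilon_G$, then for all ${\bf k}$ and all $\tau\ge0$*

$$-\Sigma\le\tfrac12\sigma({\bf k})-\omega({\bf k})-r\le G\Sigma,\qquad 0\le C({\bf k},\tau)-e^{-\sigma({\bf k})\tau}\le\frac{\Sigma}{\sigma({\bf k})}.\tag{5}$$

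*For $\epsilon<0$ and any $F$ one may take $\Sigma=36F^2I_{3/2}(|\epsilon|)^2$. For $\epsilon\le\epsilon_G$, of either sign, one may take $\Sigma=O(G^2r)$.*

**(B)** *If $\epsilon\le\epsilon_G$, the gap is at least $r[1-O(G^2)]$. Each mode with $\omega({\bf k})\le3r/2$ has an isolated relaxation rate $\gamma_{\bf k}=\omega({\bf k})+r+O(G^2r)$, and*

$$0\le\rho({\bf k},\tau)-(1-z_{\bf k})e^{-\gamma_{\bf k}\tau}\le z_{\bf k}e^{-2.9r\tau},\qquad z_{\bf k}=O(G^2).\tag{6}$$

*Moreover $0\le dP/d\epsilon\le G$, and the variance of the difference between the zig and zag powers vanishes as $L\to\infty$.*

**(C)** *For every $\epsilon\ge\epsilon_G$ one has $\sigma_0\lesssim r_G$. If $\epsilon_G\le\epsilon\le0$, the gap is $\gtrsim r_G$.*

Equation (5) justifies the fitting functions of Ref. [3] and fixes their parameters. Define $1/\xi_p$ as the value of $|p^2-p_0^2|$ at which $\sigma$ has doubled. For large $L$ and $\epsilon\le\epsilon_G$,

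$$\sigma_0=2r[1+O(G^2)],\qquad \xi_p=r^{-1/2}[1+O(G^2)].\tag{7}$$

For oblique rolls $\xi_q=(1+a^2)^{1/2}\xi_p$ to the same accuracy.

Now fix $b\ne0$ and let $L\to\infty$ and $h\to0$. Expansion of $\omega$ about its minima gives $I_1\simeq c_b\ln(1/r)$, with $1/c_b=4\pi\sqrt{2|b|}$ for normal and $1/c_b=4\pi p_0\sqrt b$ for oblique rolls. As $F\to0$, therefore,

$$\sigma_0(\epsilon=0)\simeq6c_bF\ln(1/F),\qquad \epsilon_G\simeq3c_bF\ln(1/F)>0.\tag{8}$$

The deterministic threshold lies inside the range of (B), where the power has no jump and the zig-zag symmetry is unbroken. By (C), any transition beyond $\epsilon_G$, of whatever order, has a $\sigma_0$ that is smaller than Eq. (8) by a factor $\gtrsim\ln(1/F)$. At the Lifshitz point (A)–(C) give $\sigma_0(\epsilon=0)\asymp F^{4/5}$.

The width of the critical region follows from Eq. (4):

$$r_G\asymp\min\left(F|b|^{-1/2},\,F^{4/5}\right).\tag{9}$$

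This scale is sharp. Equation (3) gives $\epsilon(r)-\epsilon(2r)\ge r(1+G/2)$, while $\sigma_0/2$ changes by $r[1+O(G^2)]$. LT thus fails at relative order $G$, however its threshold is shifted. The exponent $2/3$ would apply to a ring of critical wave vectors.

We now give the proofs, beginning with the reduction of (A) and (B) to one operator inequality. Let $\nabla=\delta/\delta\psi$, and let $-\mathcal L$ be the generator of Eq. (1). Then $D(\Phi)\equiv\langle\bar\Phi\mathcal L\Phi\rangle=F\langle\|\nabla\Phi\|^2\rangle$. On fields that depend on both ${\bf x}$ and $\psi$ define

$$\mathcal A=\mathcal L+\omega-\epsilon+3\psi({\bf x})^2.$$

The relation $\nabla\mathcal L=\mathcal A\nabla$ gives the Helffer-Sjöstrand formula [10]

$${\rm Cov}[\Phi(0),\Phi(\tau)]=F\langle(\nabla\Phi,\mathcal A^{-1}e^{-\tau\mathcal A}\nabla\Phi)\rangle.\tag{10}$$

The inequality that we need is

$$\mathcal A\ge\theta(\mathcal L+K),\qquad K=\omega+m,\qquad m>0.\tag{11}$$

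For $\epsilon<0$ it is obvious, with $\theta=1$ and $m=|\epsilon|$. The main step, taken later, is to prove it for $G\le G_0$ with $\theta=1-O(G)$ and $m=r$.

Equations (10) and (11) give a gap of at least $\theta m$, and a bound of Brascamp-Lieb type [11],

$${\rm Var}\,\Phi\le(F/\theta)\langle(\nabla\Phi,K^{-1}\nabla\Phi)\rangle.\tag{12}$$

Hence $S\le F/\theta K$. For $W=3(\psi^2-P)$ it follows that $\langle|W_{\bf k}|^2\rangle\le36F^2\theta^{-2}(K^{-1}*K^{-1})({\bf k})$. Young's convolution inequality then yields

$$\langle(We_{\bf k},\mathcal A^{-1}We_{\bf k})\rangle\le36F^2\theta^{-3}(K^{-1}*K^{-1}*K^{-1})({\bf k})\le36F^2\theta^{-3}I_{3/2}(m)^2\equiv\Sigma.$$

Let $d\Omega(\gamma)$ be the spectral measure of $\mathcal A$ in the unit vector $e_{\bf k}$. Put $\tilde r=3P-\epsilon$ and $\tilde K=\omega({\bf k})+\tilde r$. Since $\mathcal Ae_{\bf k}=(\tilde K+W)e_{\bf k}$,

$$\int\gamma\,d\Omega=\tilde K,\qquad\int\frac{(\gamma-\tilde K)^2}{\gamma}d\Omega\le\Sigma,\qquad S\rho=F\int\frac{e^{-\gamma\tau}}{\gamma}d\Omega.\tag{13}$$

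Thus $\Gamma\equiv\sigma/2=F/S$. Expanding the square gives

$$\tilde K^{-1}\le S/F\le\tilde K^{-1}+\Sigma\tilde K^{-2},\qquad\text{so that}\qquad\tilde K-\Sigma\le\Gamma\le\tilde K.$$

Integration over ${\bf k}$ gives $0\le\tilde r+\epsilon-3FI_1(\tilde r)\le3F\Sigma I_2(\tilde r)$. The middle expression vanishes at $\tilde r=r$ and has slope at least one. Therefore $r\le\tilde r\le r+G\Sigma$, which proves the first part of Eq. (5).

The probability measure $\Gamma\,d\Omega/\gamma$ has mean $\Gamma$ and variance $\Gamma(\tilde K-\Gamma)\le\Gamma\Sigma$. So $C=\rho^2$ is an average of $e^{-y\tau}$ over rates $y\ge0$ with mean $\sigma$ and variance at most $\sigma\Sigma$. The excess of $e^{-y\tau}$ over its tangent at $y=\sigma$, divided by $(y-\sigma)^2$, is nonnegative and decreasing in $y$. At $y=0$ it is at most $\sigma^{-2}$. Averaging proves the second part of Eq. (5).

For (B) we have $m=r$ and $\theta$ close to one. On fields of zero mean $\mathcal L+K\ge(1+\theta)r$. The gradient of an even function of $\psi$ has zero mean, so Eq. (10) gives $\mathcal L\ge\theta(1+\theta)r$ on even functions of zero mean. On even fields of zero mean, therefore,

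$$\mathcal A\ge\theta(1+\theta+\theta^2)r\ge2.9r.$$

Now $\mathcal A$ commutes with $\psi\to-\psi$ and with translations. The fields of wave vector ${\bf k}$ that are orthogonal to $e_{\bf k}$ have zero mean. By the min-max principle $\Omega$ has at most one point $\gamma_{\bf k}$ below $2.9r$.

If $\omega\le3r/2$, then $\tilde K\le2.6r$. By Eq. (13) the range $\gamma\ge2.9r$ has weight $O(\Sigma/r)$ and contributes at most $10\Sigma$ to $\int(\gamma-\tilde K)d\Omega=0$. So $\gamma_{\bf k}$ exists and equals $\tilde K-O(\Sigma)$, and Eq. (6) follows. For $\omega\le r/2$ it is the only eigenvalue of wave vector ${\bf k}$ below $\theta(1+\theta)r$, again by min-max. For $\omega>r/2$ Eq. (11) gives $\mathcal A\ge r$. This proves the bound on the gap.

For any even $\chi({\bf k})$ with $|\chi|\le1$, Eq. (12) gives ${\rm Var}\int_{\bf k}\chi|\psi_{\bf k}|^2\le4F^2I_2/\theta^2L^2$. This covers the difference of the zig and zag powers. For $\chi=1$ the variance equals $2FL^{-2}dP/d\epsilon$, which completes (B).

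To prove Eq. (11) we first collect two properties of $K=\omega+r$. Put $\kappa_p=\sqrt r$, $\kappa_q=\sqrt r/(|b|+\sqrt r)^{1/2}$ and $\|\phi\|_K^2=(\phi,K\phi)$. The first property is a count of modes,

$$\int_{\bf k}1_{\{\omega\le\Lambda\}}\lesssim\kappa_p\kappa_q\Lambda/r\qquad(\Lambda\ge r).\tag{14}$$

For small $\Lambda$, the last two terms of Eq. (2) confine $q$ to two intervals of length $\lesssim\kappa_q\sqrt{\Lambda/r}$. At each such $q$ the first term confines $p$ to two intervals of length $\lesssim\sqrt\Lambda$. Both bounds are $\gtrsim1/L$. For $\Lambda\gtrsim1$ one uses $|{\bf k}|^4\lesssim1+\omega$ and $\kappa_p\kappa_q\gtrsim r$. Conversely, $\omega\lesssim r$ on a $\kappa_p\times\kappa_q$ rectangle about a minimum. Thus $I_n\asymp\kappa_p\kappa_qr^{-n}$ for fixed $n>1$. This gives Eq. (4) and $\Sigma=O(G^2r)$.

The second property is locality. Divide the sample into cells $\Delta$ with sides $\asymp1/\kappa_p$ and $\asymp1/\kappa_q$. Let $w=w_\Delta=e^{-\alpha d_\Delta}$, where $d_\Delta$ is the periodic distance from $\Delta$ in cell units, smoothed over one unit. Write $\omega=\sum_iQ_i^\dagger Q_i$, with one difference operator for each term of Eq. (2). Since $p^2\lesssim1+\sqrt\omega$ and $q^2\le b_++\sqrt\omega$,

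$$\kappa_p^2p^2+\kappa_q^2(q^2+b_-)+\kappa_p^4+\kappa_q^4\lesssim K.$$

The product rule therefore gives $|w^{\mp1}Q_i(w^{\pm1}\phi)-Q_i\phi|\le\alpha\phi^\sharp$ pointwise, where $\phi^\sharp$ does not depend on $\Delta$ and $\|\phi^\sharp\|\lesssim\|\phi\|_K$. For a fixed small $\alpha$ and real $u$ this implies

$$(w^2u,Ku)\ge\tfrac12\|wu\|_K^2,\qquad\sum_\Delta\|w_\Delta u\|_K^2\lesssim\|u\|_K^2.\tag{15}$$

We now measure $x$, $y$, $t$ and $\psi^2$ in units of $1/\kappa_p$, $1/\kappa_q$, $1/r$ and $F\kappa_p\kappa_q/r$. Then $F=r=1$, the cells have size of order one, and

$$\nabla H=K\psi+gN,\qquad N=\psi^3-3I_1\psi,\qquad\mathcal A=\mathcal L+K+3g(\psi^2-I_1),$$

with $g\asymp G$. We assume $g\le1$. In these units $K\ge1$ and $\int_{\bf k}1_{\{K\le\Lambda\}}\lesssim\Lambda$. The Hausdorff-Young and Hölder inequalities give $\|\phi\|_4^2\lesssim\Lambda^{-1/2}(\|\phi\|_K^2+\Lambda\|\phi\|^2)$. With $\Lambda=\|\phi\|_K^2/\|\phi\|^2$ this becomes

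$$\|\phi\|_4^2\lesssim\|\phi\|\,\|\phi\|_K.\tag{16}$$

Following Helffer and Bach, Jecko and Sjöstrand [12], we bound $\mathcal A$ one point at a time. We shall show that for every ${\bf x}$ and every real, smooth, compactly supported $\Phi(\psi)$,

$$\langle[\psi({\bf x})^2-I_1]\Phi^2\rangle\ge-O(1)\,[\langle\Phi^2\rangle+D(\Phi)].\tag{17}$$

Applied to each component of a field, this gives $3g(\psi^2-I_1)\ge-O(g)(\mathcal L+1)$, and hence Eq. (11). The difficulty is that $I_1$ can be arbitrarily large, while the constant must stay bounded.

Consider first a smooth positive $\Phi$ that is constant outside a compact set, with $\langle\Phi^2\rangle=1$ and $D(\Phi)\le1$. The weight $\Phi^2e^{-H}$ is stationary for Eq. (1) with the added drift $\beta=\nabla\ln\Phi^2$. Let $\mathbb E$ denote averages in this stationary process, so that $\mathbb E\|\beta\|^2\le4$. As in Refs. [13], write $\psi=Z+u$, where $Z$ is the stationary solution of $\partial_tZ=-KZ+\sqrt2\eta$ with the same noise. Then $Z$ is Gaussian, its covariance is the kernel $\mathcal G$ of $K^{-1}$, and

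$$\partial_tu=-Ku-gN+\beta,\qquad uN={:}Z^3{:}\,u+3\,{:}Z^2{:}\,u^2+3Zu^3+u^4.\tag{18}$$

Colons denote Wick powers.

We claim that for any weight $0\le\chi\le1$ supported in a cell $\Delta$,

$$\int\chi uN\ge\tfrac12\int\chi u^4-XR^{3/2},\qquad R=1+\|w_\Delta u\|_K,\qquad\mathbb EX^4\lesssim1.\tag{19}$$

The proof uses Nelson's splitting of scales [14]. Let $Z_j$ be the part of $Z$ with $K\le2^j$. Its covariance $\mathcal G_j$ obeys $\mathcal G_j(0)\lesssim1+j$. With $Z_j$ and its Wick powers in place of those of $Z$, the polynomial in Eq. (18) is at least $\frac12u^4-O[Z_j^4+\mathcal G_j(0)^2]$. The integral of the last term against $\chi$ is a random variable $Y_j$ with $(\mathbb EY_j^4)^{1/4}\lesssim(1+j)^2$.

The replacement error is a combination of the terms $\int\chi_n({:}Z^{4-n}{:}-{:}Z_j^{4-n}{:})\phi^n$, with $n=1,2,3$, $\phi=w_\Delta u$ and $\chi_n=\chi w_\Delta^{-n}$. Each is an $n$-linear form in $K^{1/2}\phi$. It is thus at most $T_{jn}\|\phi\|_K^n$ in modulus, where $T_{jn}$ is its Hilbert-Schmidt norm. Wick's theorem and Young's inequality in ${\bf k}$ space give

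$$\mathbb ET_{jn}^2=(4-n)!\iint\chi_n({\bf x})\chi_n({\bf y})\left[\mathcal G^n(\mathcal G^{4-n}-\mathcal G_j^{4-n})\right]({\bf x-y})$$

$$\lesssim\|\chi_n\|^2\,\|K^{-1}\|_{4/3}^3\,\|K^{-1}1_{\{K>2^j\}}\|_{4/3}\lesssim2^{-j/4}.$$

Moments of Gaussian polynomials of fixed degree are comparable [14]. Hence $X'=\sum_j(2^{-j/16}Y_j+2^{j/16}\sum_nT_{jn})$ has a bounded fourth moment. For every $j\ge0$ the total loss is $\lesssim X'(2^{j/16}+2^{-j/16}R^3)$. The choice $2^{j/16}\asymp R^{3/2}$ proves Eq. (19).

Let $\mathcal E=\max_\Delta\mathbb E\|w_\Delta u\|_K^2$, which is finite on a finite grid. Stationarity of $\mathbb E\|wu\|^2$ gives

$$\mathbb E(w^2u,Ku)+g\,\mathbb E\!\int w^2uN=\mathbb E(w^2u,\beta).$$

We use Eq. (15) in the first term. In the second we use Eq. (19) cell by cell, noting that the maxima of $w^2$ over the cells have a bounded sum. The result is $\mathcal E\lesssim(1+\mathcal E)^{3/4}+\mathcal E^{1/2}$. Hence $\mathcal E\lesssim1$.

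This controls the excess power $\mu=\mathbb E\psi^2-I_1=2\mathbb EZu+\mathbb Eu^2$. Let $\chi$ now be supported in $\Delta$ with $\|\chi\|=1$. Then $\mathbb E\|K^{-1/2}(\chi Z/w_\Delta)\|^2\lesssim\int\mathcal G^2\lesssim1$, so $|\mathbb E\int\chi Zu|\lesssim\mathcal E^{1/2}$. By Eq. (16), $|\mathbb E\int\chi u^2|\lesssim\mathcal E$. Thus $\int_\Delta\mu^2\lesssim1$ in every cell. Equations (15) and (16) then give, for any real $v$,

$$\int|\mu|v^2\lesssim\sum_\Delta\|w_\Delta v\|_4^2\lesssim\|v\|\,\|v\|_K.\tag{20}$$

A Cramér-Rao argument turns this averaged bound into a lower bound at one point. Let $\zeta=\nabla H-\beta$. Integration by parts gives $\mathbb E[\Psi\,(v,\zeta)]=\mathbb E(v,\nabla\Psi)$ for any smooth $\Psi(\psi)$ of polynomial growth. Therefore

$$J(v)\equiv\mathbb E(v,\zeta)^2=\|v\|_K^2+3g\int\mu v^2-\Theta(v,v),\qquad\Theta(v,v')=\mathbb E[(v,\beta)(v',\zeta)].\tag{21}$$

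The form $\Theta$ is the mean Hessian of $\ln\Phi^2$, and so it is symmetric. It obeys $|\Theta(v,v')|\le2\|v\|J(v')^{1/2}$.

Let $\delta^s=e^{-sK}\delta_{\bf x}$ and $v^s=K^{-1}\delta^s=\int_s^\infty\delta^t\,dt$. The mode count gives

$$\|\delta^s\|^2\lesssim e^{-s}/s,\qquad\|\delta^s\|_K^2\lesssim e^{-s}/s^2,\qquad\|v^s\|\lesssim1,\qquad\|v^s\|_K^2\lesssim1+|\ln s|.$$

By Eq. (20) and the triangle inequality,

$$\Big[\int|\mu|(v^s)^2\Big]^{1/2}\lesssim\int_0^\infty t^{-3/4}e^{-t/2}dt\lesssim1.$$

Equation (21) then gives $J(v^s)\lesssim1+|\ln s|$. Because $\Theta$ is symmetric,

$$|\Theta(v^0,v^0)|=2\Big|\int_0^\infty\Theta(\delta^s,v^s)\,ds\Big|\lesssim\int_0^\infty s^{-1/2}e^{-s/2}(1+|\ln s|)^{1/2}ds\lesssim1.$$

Since $\|v^0\|_K^2=v^0({\bf x})=I_1$, we have $J(v^0)\le I_1+O(1)$, and

$$0\le\mathbb E[\psi({\bf x})-(v^0,\zeta)]^2=\mathbb E\psi({\bf x})^2-2I_1+J(v^0)\le\mu({\bf x})+O(1).\tag{22}$$

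For a general $\Phi$ with $\langle\Phi^2\rangle=1$, we apply Eq. (22) to $\Phi_t=(t\Phi^2+1-t)^{1/2}$ with $t=1/[2+D(\Phi)]$. This is allowed because $D(\Phi_t)\le tD(\Phi)\le1$. It gives

$$t\langle[\psi({\bf x})^2-I_1]\Phi^2\rangle+(1-t)(P-I_1)\ge-O(1).$$

Here $P-I_1$ is the constant value of $\mu$ for $\Phi=1$, so it is $O(1)$. Division by $t$ proves Eq. (17), and with it (A) and (B).

For (C) we keep the units that belong to $r_G$, so that $g\asymp1$, and put $M=(\epsilon-\epsilon_G)/r_G\ge0$. The equation for $u$ acquires the term $M(Z+u)$. Take $\Phi=1$, and let $S_u=\mathbb E|u_{\bf k}|^2$ and $U_n=\int_{\bf k}K^nS_u$. The Schwarz inequality gives

$$|\mathbb EZu|\le\int_{\bf k}(S_u/K)^{1/2}\le I_{3/2}^{1/2}(U_0U_1)^{1/4}.$$

Stationarity of $\mathbb E\|u\|^2$ and Eqs. (15) and (19) give

$$U_1+\tfrac12gU_0^2\lesssim(1+U_1)^{3/4}+MU_0+M(U_0U_1)^{1/4}.$$

Hence $U_1+U_0^2\lesssim(1+M)^2$. Integration by parts gives $\langle\bar\psi_{\bf k}(e_{\bf k},\nabla H)\rangle=1$ and $\langle|(e_{\bf k},\nabla H)|^2\rangle=\tilde K$ at every $\epsilon$. Therefore

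$$0<\Gamma({\bf k})\le\tilde K=K({\bf k})-M+3g\mu.$$

Since $\min K\lesssim1$, this proves $\sigma_0\lesssim1$ for bounded $M$. For large $M$ it forces $\mu\gtrsim M$, and so $U_0\gtrsim M$. At least half of $U_0$ then lies in the modes with $K\le2U_1/U_0\lesssim M$. These have measure $O(M)$, and $Z$ carries only $O(\ln M)$ of power in them. Thus $\max S\gtrsim1$, and again $\sigma_0\lesssim1$.

If $\epsilon\le0$, then $M\le1$, because $\epsilon_G\ge-r_G$. The estimate $\mathcal E\lesssim1$ survives the extra term, since $Mu^2\le\frac12gu^4+O(1)$ and $|\mathbb E\int w^2Zu|\lesssim\mathcal E^{1/2}$. Equation (21) acquires only the negative term $-M\|v\|^2$. The Schwarz inequality now gives $\mathbb E\psi({\bf x})^2\ge I_1^2/J(v^0)\gtrsim1$. Using $\Phi_t$ with $t\to1$, we find $\langle\psi({\bf x})^2\Phi^2\rangle\gtrsim1$ for every normalized $\Phi$ with $D(\Phi)\le1$. So $\mathcal L+3g\psi({\bf x})^2\gtrsim1$. Since $\omega-\epsilon\ge0$, also $\mathcal A\gtrsim1$, which completes (C).

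It remains to identify $\rho^2$ with the measured function in the ranges where we have a gap. In this paragraph constants may depend on everything except $L$. Let $\Phi_1$ and $\Phi_2$ be products of values of $\psi$ at the times $0$ and $\tau$, taken at two groups of points a distance $\ell$ apart. The gap bounds all their moments. Condition on $\psi$ at time $-t$. The gap makes the covariance of the conditional means exponentially small in $t$. Because $\omega$ has finite range and the cubic term only damps perturbations,

$$|\partial\psi({\bf x},s')/\partial\psi({\bf y},s)|\le e^{c(s'-s)-|{\bf x-y}|}.$$

By the Clark-Ocone formula, the mean conditional covariance is at most the space-time integral of the product of the rms sensitivities of $\Phi_1$ and $\Phi_2$ to the noise. It is thus $O(e^{c't-\ell/2})$. Taking $t$ to be a small multiple of $\ell$ gives exponential clustering, by a standard argument [15]. The fourth cumulants of $\psi_{\bf k}$ are therefore $O(L^{-2})$. For $e_{\bf k}\ne e_{-\bf k}$, the normalized autocorrelation of $|\psi_{\bf k}|^2-S({\bf k})$ is then $\rho^2+O(L^{-2})$.

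The comparison with Ref. [3] can only be approximate, and it is not part of the proofs. Equations (3) and (7) lead to effective exponents $\lambda\simeq2\nu\simeq|\epsilon|/[r(1+G)]<1$. The measured $\lambda=0.92\pm0.06$ and $2\nu=0.80\pm0.06$ are compatible with this. For $a=0$, the published fits at $\epsilon=-0.01$ give $b^2/r=\xi_q^2q_0^4\simeq0.7$ at 25 Hz, and $b^2/r=\xi_{q2}^4/4\xi_{q4}^2\simeq12$ at 4 kHz. The oblique-roll data thus lie in the crossover to Lifshitz behavior, and the two runs have no reason to share a Ginzburg number.

At 25 Hz the Lifshitz form of Eq. (2) gives $I_1\simeq0.295/(rp_0\xi_p\xi_q^{1/2})\simeq46$, with $r\simeq0.01$ and lengths in units of the layer thickness. If $F$ is identified with the ratio of thermal to elastic energy used in Ref. [3], $1.7\times10^{-5}$, then $r-|\epsilon|\simeq2\times10^{-3}$. The explicit error in (A) is $\Sigma\simeq3\times10^{-4}$. Interactions would then raise $\sigma_0$ by about 20% at $\epsilon=-0.01$, far outside the estimated critical region.

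This is not a fit to the data. The material factor in $F$ has not been calibrated, and the experimental $V_c$, which was obtained from the power above onset, need not be the deterministic threshold. Equation (8) predicts saturation for both kinds of rolls, so it does not by itself explain why none was resolved at 4 kHz. Equation (1) also omits the nonpotential terms of the full hydrodynamics. We have not computed $G_0$, or determined the nature of the transition inside the critical region.

In this Letter we obtained the decay rates and correlation lengths of interacting fluctuations near the onset of normal and oblique rolls, with relative errors $O(G^2)$ in samples of any size. Within the model they have finite limits at the deterministic bifurcation, so such limits are not evidence for a first-order transition. No transition can occur until the decay rate has fallen to the scale of Eq. (9). That scale replaces $F^{2/3}$, and it depends on the driving frequency through the distance from the Lifshitz point.

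---

[1] S. A. Brazovskii, Sov. Phys. JETP **41**, 85 (1975).

[2] J. Swift and P. C. Hohenberg, Phys. Rev. A **15**, 319 (1977); P. C. Hohenberg and J. B. Swift, Phys. Rev. A **46**, 4773 (1992).

[3] X.-L. Qiu and G. Ahlers, arXiv:nlin/0409044.

[4] M. A. Scherer, G. Ahlers, F. Hörner, and I. Rehberg, Phys. Rev. Lett. **85**, 3754 (2000).

[5] D. C. Brydges, J. Fröhlich, and A. D. Sokal, Commun. Math. Phys. **91**, 141 (1983).

[6] R. Bauerschmidt and B. Dagallier, Commun. Pure Appl. Math. **77**, 2579 (2024).

[7] F. Kunick and P. Tsatsoulis, arXiv:2202.11036; P. Duch, M. Hairer, J. Yi, and W. Zhao, arXiv:2508.07776; P. Duch and M. Gubinelli, arXiv:2611.17119.

[8] P. A. Faria da Veiga, M. O'Carroll, E. Pereira, and R. Schor, Commun. Math. Phys. **220**, 377 (2001).

[9] W. Pesch and L. Kramer, Z. Phys. B **63**, 121 (1986).

[10] B. Helffer and J. Sjöstrand, J. Stat. Phys. **74**, 349 (1994).

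[11] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[12] B. Helffer, Rev. Math. Phys. **11**, 321 (1999); V. Bach, T. Jecko, and J. Sjöstrand, Ann. Henri Poincaré **1**, 59 (2000).

[13] The decomposition is due to G. Da Prato and A. Debussche, Ann. Probab. **31**, 1900 (2003). For weighted energy estimates see J.-C. Mourrat and H. Weber, Ann. Probab. **45**, 2398 (2017), and M. Gubinelli and M. Hofmanová, Commun. Math. Phys. **384**, 1 (2021). For the use of an added drift see M. Hairer and R. Steele, J. Stat. Phys. **186**, 38 (2022).

[14] E. Nelson, in *Mathematical Theory of Elementary Particles* (MIT Press, 1966); J. Funct. Anal. **12**, 211 (1973).

[15] A. Guionnet and B. Zegarlinski, *Lectures on logarithmic Sobolev inequalities*, Séminaire de Probabilités XXXVI (Springer, 2003), Chap. 8.
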